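\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{Limits on estimating the volume of a smooth inclusion in a conducting body from boundary measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Upper and lower bounds on the volume of an inclusion in a conducting body can be computed stably from a few boundary measurements, but they leave a gap. It is shown that no method can close this gap at better than a logarithmic rate in the measurement error, even with all possible measurements and with a priori bounds on any fixed number of derivatives of the interface. In every dimension $n\ge2$, and for every contrast, there are two inclusions, arbitrarily close in $C^m$, whose Dirichlet-to-Neumann maps differ by at most $\epsilon$ while their volumes differ by at least $|\log\epsilon|^{-\gamma}$. Thus the volume has the same kind of instability as the shape. The same is true of every smooth weighted average of a smooth conductivity, including its mean, which in the linearized problem is given by a single measurement.
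\end{abstract}

\noindent Keywords: inverse problems, size estimation, electrical impedance tomography, instability

\section{Introduction}

A central aim of electrical impedance tomography is to find how much of a body is occupied by an inclusion of known conductivity, given currents and voltages on the boundary. Kang, Seo and Sheen \cite{KSS}, Ikehata \cite{Ik}, and Alessandrini, Rosset and Seo \cite{ARS} showed that one measurement confines the volume to an interval. Explicit endpoints were found by Capdeboscq and Vogelius \cite{CV} for small inclusions and by Milton \cite{Mi} for special boundary data. The translation method extended them to general data, in the work of Kang, Kim and Milton \cite{KKM} in two dimensions and of Kang and Milton \cite{KM} in three. These bounds involve only a few boundary integrals, but in general they do not meet. If nothing is assumed about the inclusion there is a familiar reason: two fine mixtures can have the same effective conductivity and different volume fractions. For the instability of averages of rough conductivities see Alessandrini and Cabib \cite{AC}. According to the recent preprints \cite{OA,CJLT}, even exact data fail to determine a bounded measurable conductivity in three dimensions.

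A regular inclusion is determined by the full set of measurements, as Isakov \cite{Is} proved. For uniformly $C^{1,\nu}$ inclusions with connected complement, Alessandrini and Di Cristo \cite{AD} showed that an error $\epsilon$ in the data causes an error at most $C|\log\epsilon|^{-c}$ in the shape, and hence in the volume. Di Cristo and Rondi \cite{DR}, following Mandache \cite{Ma}, showed that for the shape a logarithmic rate is the best possible. This ill-posedness is the usual reason for asking only for the volume, and it leaves open whether the volume is any better behaved. Could more measurements bring the upper and lower bounds together at a power rate? The counting arguments of \cite{Ma,DR,KRS} do not decide this. They need exponentially many well separated unknowns, and one real number cannot supply them. Linearization even suggests a positive answer: at a constant conductivity, the mean and each Fourier coefficient of a perturbation are single matrix elements of the data \cite{Ca}.

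In this paper we show that the answer is negative. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain and let $\Lambda[\sigma]:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ be the Dirichlet-to-Neumann map for $\nabla\cdot\sigma\nabla u=0$. We write $\Lambda_D$ when $\sigma=\sigma_1$ in $D$ and $\sigma=\sigma_2$ outside $D$.

\begin{Thm}\label{T1}
Let $\sigma_1\ne\sigma_2$ be positive constants and let $m\ge1$ be an integer. There is $\gamma>0$, depending only on $n$, $m$ and $\sigma_1/\sigma_2$, with the following property. Let $D_0\Subset\Omega$ be an open set that coincides with a half-space near a point $x_0\in\partial D_0$, and let $\delta>0$. For every sufficiently small $\epsilon>0$ there are inclusions $D$ and $D'$ such that
\begin{equation}\label{main}
\|\Lambda_D-\Lambda_{D'}\|\le\epsilon,\qquad |D|-|D'|\ge|\log\epsilon|^{-\gamma}.
\end{equation}
Each is obtained from $D_0$ by replacing the plane interface, within distance $\delta$ of $x_0$, by the graph of a compactly supported $C^\infty$ function whose $C^m$ norm is at most $\delta$. The same statement holds with the volume replaced by $\int_Dw$, for any smooth real function $w$ with $w(x_0)\ne0$.
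\end{Thm}

\begin{Thm}\label{T2}
Let $\sigma^0$ be a bounded, uniformly positive conductivity that is constant near $x_0\in\Omega$, and let $w$ be smooth and real with $w(x_0)\ne0$. Let $m\ge1$ and $\delta>0$. For every sufficiently small $\epsilon>0$ there are conductivities $\sigma$ and $\sigma'$, each differing from $\sigma^0$ by a function in $C_c^\infty(B(x_0,\delta))$ of $C^m$ norm at most $\delta$, such that
\begin{equation}
\|\Lambda[\sigma]-\Lambda[\sigma']\|\le\epsilon,\qquad \int_\Omega w\,(\sigma-\sigma')\ge|\log\epsilon|^{-\gamma},
\end{equation}
where $\gamma$ depends only on $n$ and $m$.
\end{Thm}

Suppose a method turns data known to within $\epsilon$ into an interval guaranteed to contain the volume. Applied to $\Lambda_D$, its interval must contain both volumes in \eqref{main}. Together with \cite{AD}, this shows that the optimal modulus of continuity for the volume is logarithmic. We do not determine the best exponent $\gamma$. The flat piece of interface is no restriction in the $C^{1,\nu}$ topology, or in the plane (see section \ref{curved}). For $n\ge3$ and $m\ge2$ we do not treat $C^m$ neighborhoods of interfaces that have no flat piece.

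The proof places many small bumps on the interface. To leading order a bump affects the data only through its polarization tensor, and we show that its volume is not a linear function of that tensor. The difficulty is to compensate for all the higher order effects and interactions, to exponential accuracy, while retaining a polynomially large change of volume. We do this by choosing a configuration at which a minor of the Jacobian of the data is nearly as large as possible. The choice of a maximal minor is a standard device in matrix approximation \cite{GT}. The other ingredients are multipole expansions \cite{AK} and Bernstein's estimate for functions holomorphic in an ellipse.

\section{Response of a perturbed interface}

\subsection{Derivation of a scaling law}

After a rigid motion and a dilation, which only change constants, we may suppose that $x_0=0$, that the closed unit ball $\overline B$ lies in $\Omega$, and that in $B$ the unperturbed conductivity is
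\begin{equation}
\sigma_0(x)=\sigma_-\ \text{ for }x_n<0,\qquad \sigma_0(x)=\sigma_+\ \text{ for }x_n>0 .
\end{equation}
We write $x=(x',x_n)$. Until section \ref{smooth} we take $\sigma_-=\sigma_1$ and $\sigma_+=\sigma_2$, although the present subsection also applies when $\sigma_-=\sigma_+$.

Give $X=H^1(B)/\R$ the inner product $(u,v)=\int_B\sigma_0\nabla u\cdot\nabla v$. Let $H\subset X$ be the space of solutions of $\nabla\cdot\sigma_0\nabla u=0$. Let $\Pi$ be the orthogonal projection onto $H$, so that $\Pi^\perp=I-\Pi$ projects onto $H^1_0(B)$.

Split a homogeneous harmonic polynomial $p$ of degree $j\ge1$ into its even and odd parts in $x_n$. Then $p^{\rm even}+p^{\rm odd}/\sigma_0$ belongs to $H$, and we let $H_j$ be the space of these functions. The traces of the spaces $H_j$, together with the constants, form an orthogonal decomposition of $L^2(\partial B,\sigma_0\,dS)$. Hence $H=\bigoplus_{j\ge1}H_j$, and
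\begin{equation}\label{steklov}
(u,v)=j\int_{\partial B}\sigma_0uv\,dS\qquad(u\in H_j,\ v\in H).
\end{equation}
Let $\Pi_j$ be the projection onto $H_j$, and put $\Pi_{\le M}=\sum_{j\le M}\Pi_j$ and $\cN=\sum_j j\,\Pi_j$. The space $H_1$ consists of the functions $u_\xi=\xi'\cdot x'+\xi_nx_n/\sigma_0$, $\xi\in\R^n$.

Let $A$ be a bounded, uniformly positive, symmetric matrix valued conductivity in $B$ that equals $\sigma_0I$ outside the ball $B_{1/2}$ of radius $1/2$. For $u\in H$ let $\tilde u$ solve $\nabla\cdot A\nabla\tilde u=0$ with the same boundary values. Define the response operator $Q=Q[A]$ on $H$ by
\begin{equation}\label{defQ}
((I+Q)u,v)=\int_BA\nabla\tilde u\cdot\nabla v,\qquad v\in H.
\end{equation}
It is self-adjoint, and $((I+Q)u,u)$ is the least energy with the boundary values of $u$. Let $W$ be the operator on $X$ with $(Wu,v)=\int_B(A-\sigma_0I)\nabla u\cdot\nabla v$. Minimizing $(u,u)+(Wu,u)$ with fixed boundary values gives $\tilde u=(I+\Pi^\perp W)^{-1}u$ and
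\begin{equation}\label{schur}
Q=\Pi W(I+\Pi^\perp W)^{-1}\Pi .
\end{equation}

We have $(Qu,v)=\int_{B_{1/2}}(A-\sigma_0I)\nabla\tilde u\cdot\nabla v$. The spaces $H_j$ are also orthogonal on $B_{1/2}$, so by homogeneity a function $v\in\bigoplus_{j>M}H_j$ has energy at most $4^{-M}(v,v)$ there. Therefore
\begin{equation}\label{tail}
\|Q-\Pi_{\le M}Q\Pi_{\le M}\|\le C2^{-M},
\end{equation}
where $C$ depends only on $\sigma_\pm$ and the ellipticity bounds of $A$.

Now let $\sigma$ and $\sigma'$ be conductivities in $\Omega$ that agree outside $B_{1/2}$ and equal $\sigma_0$ in $B\setminus B_{1/2}$. Let $Q$ and $Q'$ be their response operators, and let $u$ and $u'$ be their solutions in $\Omega$ with boundary values $f$ and $f'$. Then
\[
\langle(\Lambda[\sigma]-\Lambda[\sigma'])f,f'\rangle=\int_B(\sigma-\sigma')\nabla u\cdot\nabla u'=((Q-Q')\Pi u,\Pi u'),
\]
and so
\begin{equation}\label{transfer}
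\|\Lambda[\sigma]-\Lambda[\sigma']\|\le C\|Q-Q'\| .
\end{equation}
Thus we may work entirely in $B$.

Next we find how the response changes when the perturbation is shrunk. Put
\begin{equation}\label{defT}
Z=\cN(2\cN+n-2)^{-1},\qquad T=T[A]=Q(I+ZQ)^{-1},\qquad\text{so that}\quad Q=T(I-ZT)^{-1}.
\end{equation}
Here $1/n\le Z\le1/2$. Since $Z^{-1}+Q\ge I$, the inverse of $I+ZQ$ exists and has norm at most $n$.

In $1/2<|x|<1$ separation of variables gives
\[
\tilde u=\text{const}+\sum_{j\ge1}\left(f_j+|x|^{2-n-2j}g_j\right),\qquad f_j,g_j\in H_j.
\]
There is no monopole term because the net flux is zero. With $f=\sum f_j$ and $g=\sum g_j$ we have $u=f+g$. Computing the flux through $\partial B$ and using \eqref{steklov} gives
\[
\Pi_j(I+Q)u=f_j-\frac{j+n-2}{j}\,g_j,
\]
that is, $g=-ZQu$. It follows that $f=(I+ZQ)u$ and $g=-ZTf$.

For $0<\rho\le1$ let $A_\rho(x)=A(x/\rho)$, extended by $\sigma_0I$. If $\tilde u$ is a solution for $A_\rho$, then $\tilde u(\rho\,\cdot)$ is a solution for $A$, with coefficients $\rho^jf_j$ and $\rho^{2-n-j}g_j$. Hence
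\begin{equation}\label{scale}
T[A_\rho]=\rho^{n-2}\,\rho^{\cN}\,T[A]\,\rho^{\cN},\qquad \rho^{\cN}=\sum_{j\ge1}\rho^j\Pi_j .
\end{equation}
The right hand side is holomorphic in the disk $|\rho|<1$, where its norm is at most $\|T[A]\|$. Its leading term is $\rho^nP$, where
\begin{equation}
P=P[A]=\Pi_1T[A]\Pi_1
\end{equation}
is the polarization tensor. We identify $P$ with the quadratic form $\xi\mapsto(Tu_\xi,u_\xi)$. By \eqref{schur} and \eqref{defT}, this form is
\begin{equation}\label{born}
\int_B(A-\sigma_0I)\nabla u_\xi\cdot\nabla u_\xi+O(\|A-\sigma_0I\|_\infty^2\,|\xi|^2)
\end{equation}
when $A$ is uniformly close to $\sigma_0I$.

\subsection{Small bumps}\label{bumps}

By a profile we mean a smooth function $h(x')$, supported in $|x'|<1/4$, with $|h|\le1/10$. Let $\sigma[h]$ equal $\sigma_-$ below the graph of $h$ and $\sigma_+$ above it. We write $P[h]$ for its polarization tensor and $V[h]=\int h\,dx'$ for the added volume.

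Fix $\chi\in C_c^\infty((-1/4,1/4))$ with $\chi(0)=1$ and $|\chi'|\le5$. The map $\Phi(x)=x+h(x')\chi(x_n)e_n$ is a diffeomorphism that is the identity outside $B_{1/2}$ and takes the plane $x_n=0$ to the graph. So $\sigma[h]$ has the same response operator as
\begin{equation}\label{pull}
A[h]=\sigma_0\,(\det D\Phi)\,D\Phi^{-1}D\Phi^{-T},\qquad \det D\Phi=1+h\chi'\ge1/2 .
\end{equation}
This is a rational function of $h$ and $\nabla h$. By \eqref{schur} and \eqref{defT}, the function $t\mapsto P[th]$ is therefore real analytic on $[0,1]$.

Let $b_1,\dots,b_q$ be profiles, to be chosen in section \ref{indep}. For $a\in\R^q$ put $h_a=\sum_\mu a_\mu b_\mu$ and $|a|=\max_\mu|a_\mu|$, and write $T(a)$, $P(a)$, $V(a)$ for the corresponding quantities. We have $T(0)=0$. By \eqref{pull} there is $a_0>0$ such that $h_a$ is a profile for real $|a|\le a_0$, and $T(a)$ is holomorphic with $\|T(a)\|\le1/4$ for complex $|a|\le a_0$.

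By \eqref{defT} and \eqref{scale}, the response $Q(\rho,a)$ of the bump $h_a$ shrunk by the factor $\rho$ extends holomorphically to $|\rho|<1$, $|a|<a_0$. It vanishes when $\rho=0$ or $a=0$, and
\begin{equation}\label{one}
\|Q(\rho,a)\|\le1/2,\qquad Q(\rho,a)=\rho^nP(a)+O(\rho^{n+1}).
\end{equation}

Now take disjoint balls $B(x_i,r)\subset B_{1/2}$, $i=1,\dots,J$, centered on the plane. In the $i$-th ball replace the plane by the graph
\begin{equation}\label{graph}
x_n=\rho_ir\,h_{a_i}\!\left(\frac{x'-x_i'}{\rho_ir}\right),\qquad a_i\in\R^q .
\end{equation}
For $u\in X$ take the $\sigma_0$-solution $v$ in $B(x_i,r)$ with the boundary values of $u$, and put $(\pi_iu)(y)=r^{(n-2)/2}v(x_i+ry)$. Then $\pi_iu\in H$ and $\sum_i\|\pi_iu\|^2\le\|u\|^2$.

If we fix $u$ outside the small balls and minimize over its values inside them, the true energy and the form
\[
(u,u)+\sum_i(Q(\rho_i,a_i)\pi_iu,\pi_iu)
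\]
have the same minimum. So the response $Q_{\rm tot}$ of the whole configuration is given by \eqref{schur} with $W=\sum_i\pi_i^*Q(\rho_i,a_i)\pi_i$. For complex parameters as in \eqref{one} we have $\|W\|\le1/2$. Hence, however large $J$ is,
\begin{equation}\label{holo}
Q_{\rm tot}\text{ is holomorphic, with }\|Q_{\rm tot}\|\le1,\text{ for }|\rho_i|<1,\ |a_i|<a_0 .
\end{equation}

If $w$ is a polynomial, the change in $\int_Dw$ is the polynomial
\begin{equation}\label{defG}
G=\sum_i(\rho_ir)^n\int\!\!\int_0^{h_{a_i}(y')}w(x_i+\rho_iry)\,dy_n\,dy' .
\end{equation}
Consider the dependence on the parameters $(\rho,a)=(\rho_i,a_i)$ of one bump. From \eqref{one} and \eqref{defG} we get the Taylor expansions
\begin{equation}\label{fresh}
Q_{\rm tot}=Q^0+\rho^n\mathcal L(P(a))+O(\rho^{n+1}),\qquad G=G^0+\rho^nr^nw(x_i)V(a)+O(\rho^{n+1}).
\end{equation}
Here $Q^0$, $G^0$ and the linear map $\mathcal L$ depend only on the other bumps.

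\section{Independence of the volume from the polarization tensor}\label{indep}

We claim that the profiles $b_1,\dots,b_q$ can be chosen so that, for some integer $d$ and some $c>0$,
\begin{equation}\label{key}
\max_{\mu}\ \max_{a\in\R^q,\ |a|\le\alpha}\left|\frac{\partial}{\partial a_\mu}\big(V(a)-\lambda(P(a))\big)\right|\ge c\,\alpha^d
\end{equation}
for all sufficiently small $\alpha>0$ and all linear functionals $\lambda$ on quadratic forms. We emphasize that $c$, $d$ and the range of $\alpha$ do not depend on $\lambda$.

We first show that there is no $\lambda$ such that
\begin{equation}\label{false}
V[h]=\lambda(P[h])\quad\text{for every profile }h.
\end{equation}
Suppose there is. The first order term of \eqref{pull} gives
\[
(A[th]-\sigma_0I)\nabla u_\xi\cdot\nabla u_\xi
=t\left[h\chi'\left(\sigma_0|\xi'|^2-\frac{\xi_n^2}{\sigma_0}\right)-2\chi\,\xi_n\,\xi'\cdot\nabla h\right]+O(t^2).
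\]
The last term in the bracket integrates to zero. Hence \eqref{born} yields $P[th]=tV[h]P_0+O(t^2)$, where
\begin{equation}
P_0=(\sigma_--\sigma_+)\left[|\xi'|^2+\frac{\xi_n^2}{\sigma_+\sigma_-}\right].
\end{equation}
So $\lambda(P_0)=1$.

To obtain further conditions we use thin vertical plates. We need three standard facts about $H$-convergence of uniformly elliptic conductivities \cite[Chapter 1]{Al}. It follows from almost everywhere convergence, it is local, and it implies weak convergence of the currents for fixed Dirichlet data. In view of \eqref{defQ}, \eqref{tail} and \eqref{defT}, the operators $Q$ and $T$ converge in norm along an $H$-convergent sequence. In particular \eqref{false} extends to the piecewise constant functions
\[
h(x')=\pm\tfrac1{10}\,1_S(x')\,p(\ell x_j),\qquad j<n,
\]
where $S\Subset\{|x'|<1/4\}$ is a cube and $p$ is the indicator function of a periodic union of intervals of density $\theta$.

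Take the upper sign and let $\ell\to\infty$. The volume tends to $\theta|S|/10$. The box $S\times(0,1/10)$ is filled in the limit by a laminate, whose conductivity is the harmonic mean in the direction $e_j$ and the arithmetic mean in the other directions. This tensor is
\[
\sigma_+I+\theta(\sigma_--\sigma_+)\left[I+\left(\frac{\sigma_+}{\sigma_-}-1\right)e_j\otimes e_j\right]+O(\theta^2).
\]
We divide \eqref{false} by the volume, let $\theta\to0$, and use \eqref{born}. The lower sign is treated in the same way, with the phases interchanged and a negative volume. We obtain $\lambda(P_+)=\lambda(P_-)=1$, where
\begin{equation}
P_\pm=(\sigma_--\sigma_+)\left[|\xi'|^2+\left(\frac{\sigma_\pm}{\sigma_\mp}-1\right)\xi_j^2+\frac{\xi_n^2}{\sigma_\pm^2}\right].
\end{equation}
Put $y_j=\lambda(\xi_j^2)$ and $y_n=\lambda(\xi_n^2)/(\sigma_+\sigma_-)$. The two equations $\lambda(P_\pm-P_0)=0$ reduce to
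\[
y_n=\frac{\sigma_+}{\sigma_-}\,y_j,\qquad y_n=\frac{\sigma_-}{\sigma_+}\,y_j .
\]
Since $\sigma_+\ne\sigma_-$, we get $y_j=y_n=0$ for every $j<n$. Then $\lambda(P_0)=0$, a contradiction. So \eqref{false} is impossible.

We now pass to small amplitudes. For a space $E$ spanned by finitely many profiles, let $\mathcal A(E)$ be the set of $\lambda$ for which $V=\lambda(P)$ near $0$ in $E$. It is empty or an affine subspace, and it shrinks as $E$ grows. Suppose it is never empty, and choose $E$ to minimize its dimension. Then any $\lambda\in\mathcal A(E)$ also lies in $\mathcal A(E+\R h)$ for every profile $h$. So $V[th]=\lambda(P[th])$ for small $t$, and by analyticity for $t=1$. This is \eqref{false}. Hence $\mathcal A(E)$ is empty for some $E$, and we take $b_1,\dots,b_q$ to be profiles spanning it.

Finally, let $\mathcal V$ be the space of analytic germs at $a=0$ spanned by $V$ and the entries of $P$, with any fixed norm. It is finite dimensional and its elements vanish at $0$. So there is $d$ such that each $g\in\mathcal V$ is determined by the Taylor polynomial of degree $d$ of $\nabla g$. Comparing $\nabla g$ with this polynomial gives
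\[
\max_{|a|\le\alpha}|\nabla g|\ge(c\,\alpha^d-C\alpha^{d+1})\|g\|,\qquad g\in\mathcal V,
\]
for small $\alpha$. As $V$ is not in the span of the entries of $P$, the norm of $V-\lambda(P)$ has a positive lower bound independent of $\lambda$. This proves \eqref{key}. Note that $q$ and $d$ depend only on $n$ and $\sigma_-/\sigma_+$.

\section{Lower bounds on the uncertainty in the volume}

\subsection{Derivation of the lower bounds}\label{deriv}

We use the following form of Bernstein's estimate. To an interval $\mathcal I=[z_0-\ell,z_0+\ell]$ associate the ellipse
\[
\mathcal E(\mathcal I)=\{z_0+\ell(\zeta+\zeta^{-1})/2:\ 1\le|\zeta|\le2\}.
\]
Let $g$ be holomorphic near a product of at most $N$ such ellipses, and let $L\ge1$. Suppose that $|g|\le g_0$ on the product of the intervals and $|g|\le e^Lg_0$ on the product of the ellipses. Then, for an absolute constant $c_0\in(0,1)$,
\begin{equation}\label{bern}
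|g(z)|\le e\,g_0\quad\text{whenever}\quad\operatorname{dist}(z_i,\mathcal I_i)\le\frac{c_0\ell_i}{(NL)^2}\ \text{ for all }i .
\end{equation}
Indeed, the three circles theorem, applied in one variable $\zeta_i$ at a time, gives $\log(|g|/g_0)\le L\sum_i\log_2|\zeta_i|$. Moreover $|\zeta_i|-1\le C(\operatorname{dist}(z_i,\mathcal I_i)/\ell_i)^{1/2}$.

For the moment let $w$ be a polynomial with $w(0)\ne0$. The volume is the case $w=1$. Let $M$ be a large integer, and let $F_1,\dots,F_K$ be the entries of $\Pi_{\le M}Q_{\rm tot}\Pi_{\le M}$ in a real orthonormal basis. Then $K\le CM^{2n-2}$. Set
\begin{equation}\label{param}
\begin{gathered}
L=\lceil K(M+\log K)\rceil,\qquad J=2L,\qquad N=(q+1)J,\\
r=\frac1{4JM},\qquad \kappa=\frac{c_0}{45N^2L^2},\qquad \alpha=\frac{(\kappa r)^m}{M}.
\end{gathered}
\end{equation}
Each of $r$, $\kappa$ and $\alpha$ is bounded below by a fixed negative power of $M$. We use the configuration of section \ref{bumps} with $x_i=2ir\,e_1$, so that all the bumps lie in $|x|\le1/M$. We write $a_i=\alpha s_i$ and call the parameters admissible if they are real and
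\begin{equation}\label{box}
\rho_i\in[\kappa/2,1/2],\qquad s_i\in[-1,1]^q .
\end{equation}

Consider the Jacobian matrix of $(2^MF_1,\dots,2^MF_K)$ with respect to the components of the $s_i$. For large $M$ we have $3\alpha<a_0$. So by \eqref{holo} and Cauchy's estimate, its entries are at most $2^M$ in modulus on the product of the ellipses associated with \eqref{box}. All its minors are therefore bounded there by
\begin{equation}\label{crude}
(2^MK)^K\le e^L .
\end{equation}
For large $M$ the first derivatives of $G$ in the variables $s_i$ are at most $1$ on the same set, because of the factor $r^n$ in \eqref{defG}.

Let $\fm_j$ be the largest modulus of a minor, of any size, formed from columns belonging to the first $j$ bumps. The maximum is taken over admissible parameters with $s_i=0$ for $i>j$, and the empty minor counts as $1$. Then
\[
1=\fm_0\le\fm_1\le\dots\le\fm_J\le e^L<2^J,
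\]
so there is $j<J$ with $\fm_{j+1}\le2\fm_j$. We fix this $j$, put $\fm=\fm_j$, and discard all bumps after the first $j+1$. Let $\mathcal U$ be the set of complex parameters each within distance $\kappa$ of its interval in \eqref{box}. By \eqref{bern} and \eqref{crude},
\begin{equation}\label{all}
\text{every minor of the Jacobian has modulus at most }6\fm\text{ on }\mathcal U .
\end{equation}

Choose parameters for the first $j$ bumps, and a $k\times k$ minor, that attain $\fm_j$. Call its value $\Delta$, so $|\Delta|=\fm$. Write $(\rho,s)$ for the parameters of bump $j+1$, which has not been used so far. Border the chosen minor with the row of derivatives of $G$ and with the column belonging to the $\mu$-th component of $s$. Call the resulting $(k+1)\times(k+1)$ determinant $\Gamma_\mu$.

We claim that for some $\mu$ and some admissible parameters
\begin{equation}\label{big}
|\Gamma_\mu|\ge\tau\fm,\qquad \tau=c_1\,\kappa^nr^n\alpha^{d+1}<1,
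\end{equation}
where $c_1>0$ is independent of $M$.

To show \eqref{big}, freeze the first $j$ bumps at the chosen parameters. By \eqref{fresh}, the last column of $\Gamma_\mu$ vanishes to order $\rho^n$, and at $\rho=0$ the other columns do not depend on $s$. Expanding along the last column we find
\begin{equation}\label{coef}
\Gamma_\mu(\rho,s)=\rho^n\,\alpha\,r^n\,w(x_{j+1})\,\Delta\;\frac{\partial\big(V-\lambda(P)\big)}{\partial a_\mu}(\alpha s)+O(\rho^{n+1}),
\end{equation}
with a linear functional $\lambda$ that is independent of $s$ and $\mu$. We have no useful bound on $\lambda$, and this is why \eqref{key} was needed uniformly. For large $M$ we have $|w(x_{j+1})|\ge|w(0)|/2$. So by \eqref{key} there are $\mu$ and $s\in[-1,1]^q$ for which the coefficient of $\rho^n$ in \eqref{coef} has modulus at least $c\,r^n\alpha^{d+1}\fm$.

Fix these $\mu$ and $s$, and let $g_0$ be the larger of $e^{-L}$ and $\max_{\kappa/2\le\rho\le1/2}|\Gamma_\mu(\rho,s)|$. On the ellipse associated with this interval, \eqref{crude} gives
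\[
|\Gamma_\mu|\le(K+1)e^L\le e^{3L}g_0 .
\]
Our choice of $\kappa$ allows us to apply \eqref{bern} with $3L$ in place of $L$. Thus $|\Gamma_\mu|\le e\,g_0$ on the disk $|\rho|\le\kappa/2$. Cauchy's estimate for the coefficient of $\rho^n$ now yields
\[
c\,r^n\alpha^{d+1}\fm\le e\,(2/\kappa)^ng_0,
\]
that is, $g_0\ge\tau\fm$ for a suitable $c_1$. Since $\fm\ge1$ and $\tau$ is bounded below by a power of $1/M$, we have $\tau\fm>e^{-L}$ for large $M$. This proves \eqref{big}.

We now deform the configuration. Start at a point where \eqref{big} holds, and write $\Gamma=\Gamma_\mu$. Keep all the $\rho_i$ fixed, and vary only the $k+1$ real variables belonging to the columns of $\Gamma$. Let $v$ be the vector field in these variables whose components are the cofactors of the $G$ row, divided by $\Gamma$.

By Cramer's rule the derivative of $G$ along $v$ is $1$, and that of each $F_l$ occurring in $\Gamma$ is $0$. For any other $F_l$, the derivative of $2^MF_l$ along $v$ is, up to sign, a $(k+1)\times(k+1)$ minor of the Jacobian divided by $\Gamma$. As long as the parameters stay in $\mathcal U$ and $|\Gamma|\ge\tau\fm/2$, it follows from \eqref{all} that
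\begin{equation}\label{speed}
v\cdot\nabla G=1,\qquad |v|_\infty\le\frac{12}{\tau},\qquad |v\cdot\nabla F_l|\le\frac{12}{\tau}\,2^{-M}\quad(1\le l\le K).
\end{equation}

Expanding along the $G$ row also gives $|\Gamma|\le6(K+1)\fm$ on $\mathcal U$. So within distance $\kappa/2$ of the box \eqref{box}, each first derivative of $\Gamma$ is at most $12(K+1)\fm/\kappa$. There, as long as \eqref{speed} holds,
\[
|v\cdot\nabla\Gamma|\le\frac{144(K+1)^2\,\fm}{\kappa\tau}.
\]
Consequently the flow of $v$ exists up to the time
\begin{equation}\label{time}
t_0=\frac{\kappa\tau^2}{300(K+1)^2}.
\end{equation}
Indeed, during this time each variable moves by less than $\kappa/2$ and $\Gamma$ changes by less than $\tau\fm/2$, so \eqref{speed} remains in force.

Let $D'$ and $D$ be the inclusions at times $0$ and $t_0$. By \eqref{speed}, each $F_l$ differs between them by at most $2^{-M}$. Using \eqref{tail} and \eqref{transfer} we obtain
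\begin{equation}\label{final}
\|\Lambda_D-\Lambda_{D'}\|\le CK2^{-M},\qquad \int_Dw-\int_{D'}w=t_0\ge M^{-\gamma_0}
\end{equation}
for all large $M$. By \eqref{param}, \eqref{big} and \eqref{time}, the exponent $\gamma_0$ can be chosen to depend only on $n$, $m$ and $d$.

The bumps \eqref{graph} have disjoint supports, amplitudes $|a_i|\le2\alpha$, and scales $\rho_ir\ge\kappa r/2$. So both interfaces are graphs whose $C^m$ norm is at most $C\alpha(\kappa r)^{-m}=C/M$.

If $w$ is merely smooth, apply the construction to its Taylor polynomial at $0$ of degree at least $\gamma_0$. Since $D$ and $D'$ differ only in $|x|\le1/M$, the error in \eqref{final} is $O(M^{-\gamma_0-1})$, and the lower bound $t_0/2$ remains. Finally take $M=\lceil2\log_2(1/\epsilon)\rceil$. For small $\epsilon$ this gives Theorem \ref{T1}, with $\gamma=\gamma_0+1$.

\subsection{Curved interfaces}\label{curved}

Let $0<\nu<1$. A smooth inclusion can be given a flat piece by changing its boundary in a ball of radius $\delta$, and the change has $C^{1,\nu}$ norm $O(\delta^{1-\nu})$. So by Theorem \ref{T1} with $m=2$, pairs satisfying \eqref{main} occur in every $C^{1,\nu}$ neighborhood of every smooth inclusion.

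The instability is in fact typical. Represent inclusions as small normal graphs over a fixed smooth surface, with height functions in the closure of $C^\infty$ in $C^{1,\nu}$. Put $\omega(\epsilon)=(\log(2+1/\epsilon))^{-\gamma-1}$ and $\omega(0)=0$. For each positive integer $p$, consider the inclusions $D$ such that
\begin{equation}\label{point}
\big||D|-|D'|\big|\le p\,\omega(\|\Lambda_D-\Lambda_{D'}\|)
\end{equation}
for all $D'$ at distance less than $1/p$ from $D$. They form a closed set, because the volume and $\Lambda_D$ are continuous in $D$. By the preceding paragraph this set has empty interior. Baire's theorem shows that, outside a set of first category, no inclusion admits a local estimate \eqref{point}. In particular none of these inclusions admits a local H\"older estimate for its volume.

In two dimensions the flat piece can be dispensed with for every $m$. Approximate a given smooth inclusion in $C^m$ by one with a real analytic boundary, and let $\psi$ be a conformal map taking a segment to an arc of this boundary. The energy is conformally invariant, so \eqref{transfer} still holds, and the area becomes the integral of the weight $w=|\psi'|^2$. The construction therefore gives pairs satisfying \eqref{main} in every $C^m$ neighborhood of every smooth planar inclusion. In particular \eqref{main} occurs among strictly convex inclusions arbitrarily close to a disk.

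\section{Smooth conductivities}\label{smooth}

In this section we prove Theorem \ref{T2}. Now $\sigma_-=\sigma_+=\sigma_0$. Take $q=1$ and a nonzero radial function $b\ge0$ in $C_c^\infty(B_{1/2})$. In place of the bump $h_a$ use the conductivity $\sigma_0(1+ab)$, and put $V(a)=a\sigma_0\int b$. In the $i$-th small ball the conductivity is then
\[
\sigma_0\left(1+a_i\,b\!\left(\frac{x-x_i}{\rho_ir}\right)\right),
\]
and for polynomial $w$ the change in $\int w\sigma$ is
\[
G=\sigma_0\sum_i(\rho_ir)^na_i\int w(x_i+\rho_iry)\,b(y)\,dy .
\]
The derivations of \eqref{one}, \eqref{holo} and \eqref{fresh} apply unchanged. It remains to verify \eqref{key}.

By rotational symmetry $P(a)$ is a scalar function $p(a)$ times a fixed form. The operator $W$ in \eqref{schur} equals $aW_1$, where $(W_1u,v)=\int\sigma_0b\,\nabla u\cdot\nabla v$. For $0\ne u\in H_1$, equations \eqref{schur} and \eqref{defT} give
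\begin{equation}
(T(a)u,u)=a\,(W_1u,u)-a^2\left[\|\Pi^\perp W_1u\|^2+(Z\Pi W_1u,\Pi W_1u)\right]+O(a^3).
\end{equation}
Since $(W_1u,u)>0$, the bracket is positive, and so $p''(0)\ne0$. On the other hand $V$ is linear and nonzero. Thus $V$ is not a multiple of $p$, and each element of their span is determined by its first two derivatives at $0$. As at the end of section \ref{indep}, this gives \eqref{key} with $d=1$.

Section \ref{deriv} now applies without change. The perturbations of $\sigma^0$ are smooth, are supported in $|x|\le1/M$, and have $C^m$ norm at most $C\alpha(\kappa r)^{-m}=C/M$. This proves Theorem \ref{T2}.

Taking $\sigma^0=1$, we see that no nonzero linear functional of the conductivity with a smooth weight depends on the data with a modulus better than logarithmic, in any $C^m$ neighborhood of the homogeneous body. For the mean and the Fourier coefficients this instability is absent from the linearized problem.

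\end{document}
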